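\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{condition}{Assumption}
\numberwithin{equation}{section}

\newcommand{\B}{\mathsf B}
\newcommand{\En}{\mathcal E}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Stationary large deviations for SPDEs from one backward step}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the criterion of Bai, Feng and Zhao for large
deviations of invariant measures near a globally attracting equilibrium.
Invariance at one fixed time and a finite covering show that every closed
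set can be reached by a controlled path whose action, added to the decay
rate of the measures at its starting point, is at most the decay rate at
the set. Repeating this step produces the infinite past path required by
the upper bound. No compactness on infinite time intervals, endpoint
estimate for long paths or subsequential LDP is needed. One hypothesis of
the original theorem, the bound on controlled trajectories uniformly in
their duration, is dropped. We also prove the accompanying variational
exponential estimate in a few lines.

\medskip
\noindent\textbf{MSC2020 subject classifications:}
Primary 60F10, 60H15; secondary 37L55.
\end{abstract}

\tableofcontents

\section{Introduction}

When a stable system is perturbed by noise of size $\sqrt\epsilon$, its
invariant measures $\nu_\epsilon$ concentrate at the equilibrium $u_*$.
Freidlin--Wentzell theory~\cite{FW} predicts that the mass near another
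state $y$ is of order $e^{-V(y)/\epsilon}$, where the quasipotential
$V(y)$ is the cheapest cost of steering $u_*$ to $y$.

For SPDEs, this large deviation principle (LDP) has been proved for
reaction-diffusion equations~\cite{Sowers,CR} and Navier--Stokes
equations~\cite{BC}, among others; see also~\cite{Mar,LLSW} for upper
bounds with nontrivial attractors. Bai, Feng and Zhao~\cite{BFZ} recently
obtained an abstract criterion and applied it to four classes of equations.
In all these works the upper bound is the difficult half, and it is
obtained by analysing controlled paths over long time intervals.

The present note does two things.

(1) It proves the stationary LDP theorem \cite[Theorem~3.9]{BFZ} in full,
with one hypothesis fewer, by iterating an inequality on a single time
interval. This is Theorem~\ref{thm:main}.

(2) It gives a short proof of the other abstract result of that paper,
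the exponential estimate \cite[Theorem~2.1]{BFZ}, which supplies the tail
hypothesis in applications. This is Theorem~\ref{thm:exp}.

No result of~\cite{BFZ} is used in either proof. The verification of the
hypotheses for particular equations is unaffected, and we do not repeat it.

\subsection{Abstract framework and main results}

The probabilistic hypotheses are a finite time LDP, uniform on bounded
initial sets, and exponential smallness of $\nu_\epsilon$ outside large
balls. The controlled equation is assumed to be continuous in its data, to
have compact action sublevels, and to send bounded data into a compact set
at some time $t_0>0$. Without control, it converges to $u_*$. The
conclusion is a lower bound with rate $V$ and an upper bound with rate
$\widehat V$, the least action of a path that leaves $u_*$ at time
$-\infty$. If such paths can be replaced by finite ones at almost the same
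cost, then $V=\widehat V$ is a good rate function.

Let $J(F)$ be the exponential rate at which $\nu_\epsilon$ decays on small
neighbourhoods of a closed set $F$, and let $J(x)=J(\{x\})$. The key step,
Proposition~\ref{prop:step}, finds a controlled path $w$ on $[0,t_0]$ with
\begin{equation}\label{eq:intro}
 w(t_0)\in F,\qquad J(w(0))+\text{action of }w\ \leq\ J(F).
\end{equation}
Apply this again to $\{w(0)\}$, and continue. The pieces join into a path
on $(-\infty,0]$, and the inequalities telescope to bound its action by
$J(F)$. They also keep the junction points in the compact set
$\{J\leq J(F)\}$, which forces the path to come from $u_*$. Hence
$\inf_F\widehat V\leq J(F)$, which gives the upper bound. Together with the
lower bound this yields $\widehat V\leq J\leq V$, so goodness of the rate
function needs no separate argument.

\subsection{Relation to earlier work}

\paragraph{Comparison with the original proof.}
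The argument of~\cite{BFZ} passes through Lemmas~3.3--3.6 and
Proposition~3.7 there. These establish compactness and lower
semicontinuity of the action with varying initial point, a common compact
range for long controlled paths, and attraction on bounded sets. Two
diagonal extractions then give compactness of the infinite past action
sublevels and an estimate on endpoints of long paths. All these steps are
bypassed here, because the infinite past path is built piece by piece and
is never obtained as a limit. We retain from~\cite{BFZ} the splitting of
initial values into a ball and its complement, and the reasoning of their
Lemma~3.6, which reappears at the end of Proposition~\ref{prop:history}.
The lower bound is the classical argument.

\paragraph{Comparison with dynamic programming.}
The idea that invariance turns into a dynamic programming equation for the
rate function, to be followed backwards to the equilibrium, is due to
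earlier authors. It is the method of Biswas and Borkar~\cite{BB} for
diffusions and of Borkar and Sundaresan~\cite{BS} for mean field models on
a compact simplex; the latter is the closest precedent for our proof.
Puhalskii~\cite{P03,P20} passes to the large deviation limit in the
invariance equation in greater generality. In weak KAM theory such paths
are called backward calibrated curves; see~\cite{GH}.

The proofs in~\cite{BS,P20} first extract a subsequential LDP, then derive
an equation for its rate function, and finally show that the equation
determines that function. They do not apply as they stand: \cite{BS} has a
compact state space, and~\cite{P20} assumes exponential tightness and local
controllability. Our observation is that the single inequality
\eqref{eq:intro} is enough, and that for closed sets it follows directly
from a finite covering, with no LDP for $\nu_\epsilon$ known beforehand.
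Defining a rate by shrinking neighbourhoods is standard; see
\cite[Theorem~4.1.11]{DZ}.

\paragraph{Organisation of the paper.}
Section~\ref{sec:exp} treats the exponential estimate.
Section~\ref{sec:main} contains the stationary LDP. It is independent of
Section~\ref{sec:exp} and quotes no outside result in its proofs.
Throughout, for a Hilbert space $U$ and $f\in L^2(0,T;U)$, we write
\[
 \En(f)=\frac12\int_0^T\|f(t)\|_U^2\,dt,\qquad
 \mathcal S_T^N=\{f\in L^2(0,T;U):\En(f)\leq N\},
\]
and we set $\inf\varnothing=\infty$.

\section{The exponential estimate}\label{sec:exp}

In this section $U=\ell^2$, and $\beta$ is a sequence of independent
Brownian motions on a filtered probability space with the usual conditions.
Denote by $\mathcal P_T$ the predictable $U$-valued processes with
$\En(f)<\infty$ almost surely, and by $\mathcal P_T^N$ those with
$\En(f)\leq N$ almost surely. We use the Bou\'e--Dupuis formula~\cite{BoD}
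in the form of \cite[Theorem~2]{BDM}, rescaled: for $\epsilon>0$ and every
bounded Borel function $h$ on $C([0,T];\mathbb R^\infty)$,
\begin{equation}\label{eq:BD}
 -\epsilon\log\mathbb E\,e^{-h(\sqrt\epsilon\beta)/\epsilon}
 =\inf_{f\in\mathcal P_T}\mathbb E\Bigl[\En(f)
   +h\Bigl(\sqrt\epsilon\beta+\int_0^\cdot f\,ds\Bigr)\Bigr].
\end{equation}
Let $\mathcal G^\epsilon$ and $\mathcal G$ be measurable maps from
$C([0,T];\mathbb R^\infty)$ into a separable Banach space $\mathsf X$. They
may depend on $T$ and on further parameters. Put
\[
 X_f^\epsilon=\mathcal G^\epsilon\Bigl(\sqrt\epsilon\beta
      +\int_0^\cdot f\,ds\Bigr),\qquad
 X_f=\mathcal G\Bigl(\int_0^\cdot f\,ds\Bigr),
\]
and let $\Phi(N)$ be the set of $u\in\mathsf X$ with
$\inf\{\En(f):f\in L^2(0,T;U),\ X_f=u\}\leq N$.

\begin{condition}\label{ass:bounds}
There are $\epsilon_0>0$ and positive constants $C_N,\bar C_N$ such that,
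for all $N>0$ and $0<\epsilon\leq\epsilon_0$,
\[
 \sup_{f\in\mathcal S_T^N}\|X_f\|\leq C_N,\qquad
 \sup_{f\in\mathcal P_T^N}\mathbb E\|X_f^\epsilon-X_f\|\leq\bar C_N.
\]
\end{condition}

\begin{theorem}[Exponential estimate]\label{thm:exp}
Suppose Assumption~\ref{ass:bounds} holds. Given $r>0$, set
$M=2\bar C_{2r^2}$ and $R=C_{3r^2}+M$. Then, for
$0<\epsilon\leq\epsilon_0$,
\[
 \mathbb P(\|X_0^\epsilon\|\geq R)
 \leq\mathbb P\bigl(\dist(X_0^\epsilon,\Phi(2r^2))\geq M\bigr)
 \leq e^{-r^2/\epsilon}.
\]
In particular, $R$ and $M$ are uniform in any parameter in which
$C_N,\bar C_N$ are uniform. If $C_N+\bar C_N\leq a+b\sqrt N$ for all $N>0$,
then $R\leq3a+5br$.
\end{theorem}

\begin{proof}
Each point of $\Phi(2r^2)$ equals $X_f$ for some $f\in\mathcal S_T^{3r^2}$,
so it has norm at most $C_{3r^2}$. This gives the first inequality.

Put $N=2r^2$ and $A=\{u:\dist(u,\Phi(N))<M\}$. Given $f\in\mathcal P_T$,
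let $g\in\mathcal P_T^N$ be $f$ switched off once its accumulated energy
reaches $N$. At each sample point either $\En(f)\geq N$ or $g=f$, so
\[
 \En(f)+N\mathbf 1_A(X_f^\epsilon)\geq N\mathbf 1_A(X_g^\epsilon).
\]
Since $X_g\in\Phi(N)$, Markov's inequality gives
$\mathbb P(X_g^\epsilon\notin A)\leq\bar C_N/M=1/2$. The right side
therefore has mean at least $N/2=r^2$. By \eqref{eq:BD} with
$h=N\mathbf 1_A\circ\mathcal G^\epsilon$,
\[
 \mathbb P(X_0^\epsilon\notin A)
 \leq\mathbb E\,e^{-N\mathbf 1_A(X_0^\epsilon)/\epsilon}
 \leq e^{-r^2/\epsilon}.
\]
The remaining assertions follow from the formulas for $M$ and $R$.
\end{proof}

\begin{remark}
The use of \eqref{eq:BD} for such estimates comes from~\cite{BFZ,DJP}, and
stopping a control at an energy level comes from~\cite{BuD}. What shortens
the proof is that the stopping level equals the height of the test
function. Stopping then causes no error, and an indicator can be used in
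place of a Lipschitz cutoff.
\end{remark}

\section{From one backward step to large deviations for invariant measures}
\label{sec:main}

\subsection{The controlled equation and the assumptions}

The setting is that of \cite[Section~3]{BFZ}. Let $\B$ be a separable
Banach space, with open balls $B(x,\delta)$, and let $\|\cdot\|_T$ be the
supremum norm of $C([0,T];\B)$. To each $x\in\B$ and $f\in L^2(0,T;U)$
corresponds a controlled path $z_f^x\in C([0,T];\B)$ starting at $x$. The
dynamics is autonomous, and paths may be restricted, restarted and
concatenated together with their controls. The point $u_*$ is an
equilibrium for $f=0$. The action and its sublevels are
\[
 I_T^x(z)=\inf\{\En(f):z=z_f^x\},\qquad
 K_T^x(r)=\{z\in C([0,T];\B):I_T^x(z)\leq r\}.
\]
We write $I_{s,t}(z)$ for the action of $z|_{[s,t]}$, shifted in time and
started from $z(s)$. The action does not increase under restriction, and it
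is subadditive under concatenation.

\begin{definition}
A \emph{history} is a path $z\in C((-\infty,0];\B)$ such that
$z(t)\to u_*$ as $t\to-\infty$. Its action is
$I_{-\infty}(z)=\sup_{T>0}I_{-T,0}(z)$. The two quasipotentials are
\begin{align*}
 V(y)&=\inf\{I_T^{u_*}(z):T>0,\ z(T)=y\},\\
 \widehat V(y)&=\inf\{I_{-\infty}(z):z\text{ is a history},\ z(0)=y\}.
\end{align*}
\end{definition}

\begin{condition}\label{ass:det}
The controlled paths satisfy the following.
\begin{enumerate}[label=(\roman*)]
\item Every $K_T^x(r)$ is compact. For all $T,R,N>0$, the map
$(x,f)\mapsto z_f^x\in C([0,T];\B)$ is uniformly continuous on
$\{\|x\|\leq R\}\times\mathcal S_T^N$, for the norms of $\B$ and
$L^2(0,T;U)$.
\item There is $t_0>0$ such that
$\{z_f^x(t_0):\|x\|\leq R,\ f\in\mathcal S_{t_0}^N\}$ is relatively compact
for all $R,N>0$.
\item As $t\to\infty$, $z_0^x(t)\to u_*$ uniformly for $x$ in compact sets.
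\end{enumerate}
\end{condition}

This is \cite[Assumption~2]{BFZ} without the requirement
\begin{equation}\label{eq:dropped}
 \sup_{T>0}\ \sup_{\|x\|\leq R}\ \sup_{f\in\mathcal S_T^N}
 \|z_f^x\|_T<\infty\qquad(R,N>0),
\end{equation}
which we shall not need. The next condition is \cite[Assumption~3]{BFZ}.
It enters only in the last paragraph of the proof of
Theorem~\ref{thm:main}.

\begin{condition}\label{ass:approx}
If $z$ is a history of finite action and $\eta>0$, then some path of finite
duration from $u_*$ to $z(0)$ has action at most $I_{-\infty}(z)+\eta$.
\end{condition}

For each $\epsilon>0$, let $(u_\epsilon^x)_{x\in\B}$ be a time-homogeneous
Markov family with continuous paths in $\B$, and let $\nu_\epsilon$ be an
invariant probability measure for it.

\begin{condition}\label{ass:prob}
For all $T,R,r,\delta,\gamma>0$, the bounds
\begin{align}
 \mathbb P(\|u_\epsilon^x-z\|_T<\delta)
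   &\geq e^{-(I_T^x(z)+\gamma)/\epsilon},\qquad z\in K_T^x(r),
   \label{eq:FWlow}\\
 \mathbb P\bigl(\dist(u_\epsilon^x,K_T^x(r))\geq\delta\bigr)
   &\leq e^{-(r-\gamma)/\epsilon}
   \label{eq:FWup}
\end{align}
hold for all small $\epsilon$, uniformly in $\|x\|\leq R$ and in $z$.
Moreover, for each $b>0$ there is $R_b>0$ such that, for all small
$\epsilon$,
\begin{equation}\label{eq:tail}
 \nu_\epsilon(\{x:\|x\|>R_b\})\leq e^{-b/\epsilon}.
\end{equation}
\end{condition}

Assumptions~\ref{ass:det} and~\ref{ass:prob} are in force from now on.

\subsection{Decay rates and finite time probability estimates}

Let $P_\epsilon(x,D)=\mathbb P(u_\epsilon^x(t_0)\in D)$, so that
$\nu_\epsilon(D)=\int P_\epsilon(x,D)\,\nu_\epsilon(dx)$. For a Borel set
$D$, and for a closed set $F$ with neighbourhoods
$F^\delta=\{x:\dist(x,F)<\delta\}$, define
\[
 \rho(D)=\liminf_{\epsilon\downarrow0}
          \bigl(-\epsilon\log\nu_\epsilon(D)\bigr),\qquad
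 J(F)=\sup_{\delta>0}\rho(F^\delta),\qquad J(x)=J(\{x\}).
\]
These numbers lie in $[0,\infty]$. Smaller sets have larger $\rho$, so
$J(F)\leq\rho(F)$. The function $x\mapsto J(x)$ is lower semicontinuous,
because $\rho(B(x,\delta))>a$ implies $J>a$ on all of $B(x,\delta)$.

We use \eqref{eq:FWup} only through the following consequence.

\begin{lemma}\label{lem:transition}
Let $A\subset\B$ be bounded, $D\subset\B$ Borel, $\delta>0$, and let $b<s$
be real numbers. Suppose that $\dist(z_f^x(t_0),D)\geq\delta$ whenever
$x\in A$ and $\En(f)\leq s$. Then
$\sup_{x\in A}P_\epsilon(x,D)\leq e^{-b/\epsilon}$ for all small
$\epsilon$.
\end{lemma}

\begin{proof}
We may assume $b>0$. Take $r\in(b,s)$. Every path in $K_{t_0}^x(r)$ has a
control with $\En(f)\leq s$. Thus, for $x\in A$, the event
$u_\epsilon^x(t_0)\in D$ implies
$\dist(u_\epsilon^x,K_{t_0}^x(r))\geq\delta$. Apply \eqref{eq:FWup} with
$\gamma=r-b$.
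\end{proof}

\begin{lemma}\label{lem:compact}
For every $r\geq0$ there is a compact set $C_r$ such that
$\rho(D)\geq r+1$ for all closed $D$ disjoint from $C_r$. The set
$\{x:J(x)\leq r\}$ is a compact subset of $C_r$.
\end{lemma}

\begin{proof}
Take $R=R_{r+1}$ in \eqref{eq:tail}, and let $C_r$ be the closure of
$\{z_f^x(t_0):\|x\|\leq R,\ \En(f)\leq r+2\}$. It is compact by
Assumption~\ref{ass:det}(ii), so a closed set $D$ disjoint from it lies at
positive distance. By invariance and Lemma~\ref{lem:transition}, for small
$\epsilon$,
\[
 \nu_\epsilon(D)\leq\nu_\epsilon(\{\|x\|>R\})
   +\sup_{\|x\|\leq R}P_\epsilon(x,D)\leq2e^{-(r+1)/\epsilon}.
\]
Taking for $D$ a small closed ball about a point $x\notin C_r$ gives
$J(x)\geq r+1$. So the closed set $\{J\leq r\}$ lies in $C_r$.
\end{proof}

\subsection{The backward construction}

\begin{proposition}[One step]\label{prop:step}
If $F$ is closed and $J(F)<\infty$, there are a point $x$ and a path
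$w\in C([0,t_0];\B)$ with
\[
 w(0)=x,\qquad w(t_0)\in F,\qquad J(x)+I_{t_0}^x(w)\leq J(F).
\]
\end{proposition}

\begin{proof}
Put $r=J(F)$ and $m(x)=\inf\{I_{t_0}^x(w):w(t_0)\in F\}$. This infimum is
attained when finite, since $F$ is closed and $I_{t_0}^x$ has compact
sublevels. Suppose, for a contradiction, that $J(x)+m(x)>r$ for every $x$.

Fix $x$, and choose real numbers, possibly negative, with
\[
 a_x<J(x),\qquad b_x<s_x<m(x),\qquad a_x+b_x>r.
\]
The endpoints of the paths in $K_{t_0}^x(s_x)$ form a compact set, possibly
empty, which misses $F$. Choose $\delta_x>0$ so that they all lie at
distance at least $3\delta_x$ from $F$. By the definition of $J(x)$ and
Assumption~\ref{ass:det}(i), a small enough open ball $O_x$ about $x$
satisfies $\rho(O_x)>a_x$ and
\[
 \|z_f^y(t_0)-z_f^x(t_0)\|\leq\delta_x
 \qquad\text{whenever }y\in O_x,\ \En(f)\leq s_x.
\]
These points $z_f^y(t_0)$ are at distance at least $\delta_x$ from
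$F^{\delta_x}$. Hence Lemma~\ref{lem:transition} gives, for small
$\epsilon$,
\[
 \int_{O_x}P_\epsilon(y,F^{\delta_x})\,\nu_\epsilon(dy)
 \leq e^{-b_x/\epsilon}\,\nu_\epsilon(O_x)
 \leq e^{-(a_x+b_x)/\epsilon}.
\]

Cover $C_r$ by the balls $O_x$ with $x$ in a finite set $S$. Let $D$ be the
complement of their union, and let $\delta=\min_{x\in S}\delta_x$. By
invariance, for small $\epsilon$,
\[
 \nu_\epsilon(F^\delta)\leq\nu_\epsilon(D)
     +\sum_{x\in S}e^{-(a_x+b_x)/\epsilon}.
\]
Lemma~\ref{lem:compact} gives $\rho(D)\geq r+1$, so each of the finitely
many terms on the right decays at a rate greater than $r$. Therefore
$J(F)\geq\rho(F^\delta)>r$, a contradiction.
\end{proof}

\begin{proposition}[Iteration]\label{prop:history}
If $F$ is closed and $J(F)<\infty$, there is a history $z$ with
$z(0)\in F$ and $I_{-\infty}(z)\leq J(F)$. If $J(F)=0$, then $u_*\in F$.
\end{proposition}

\begin{proof}
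Put $r=J(F)$. Apply Proposition~\ref{prop:step} to $F$, obtaining $x_1$ and
$w_1$; then to $\{x_1\}$, obtaining $x_2$ and $w_2$; and so on. If $c_k$ is
the action of $w_k$, induction gives
\[
 J(x_n)+c_1+\dots+c_n\leq r,\qquad n\geq1.
\]
In particular, every $x_n$ lies in $C_r$. Placing $w_k$ on
$[-kt_0,-(k-1)t_0]$ defines a continuous path $z$ with $z(0)\in F$ and
$I_{-\infty}(z)\leq\sum_kc_k\leq r$.

It remains to show that $z$ comes from $u_*$. Let $\eta>0$. By parts (iii)
and (i) of Assumption~\ref{ass:det}, choose an integer $p\geq1$ and then
$\kappa>0$ such that, for all $x\in C_r$,
\[
 \|z_0^x(t)-u_*\|<\eta\quad\text{if }t\geq pt_0,\qquad
 \|z_f^x-z_0^x\|_{(p+1)t_0}<\eta\quad\text{if }\En(f)<\kappa.
\]
Suppose that $\sum_{k\geq n}c_k<\kappa$. The concatenation of
$w_{n+p},\dots,w_n$ starts at $x_{n+p}\in C_r$, lasts for time $(p+1)t_0$,
and has a control of energy less than $\kappa$. Its last piece $w_n$
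therefore stays within $2\eta$ of $u_*$. This applies to all large $n$, so
$z(t)\to u_*$ as $t\to-\infty$. If $r=0$, it applies to $n=1$ for every
$\eta$, so $u_*=z(0)\in F$.
\end{proof}

\subsection{The stationary LDP}

\begin{theorem}[Stationary LDP]\label{thm:main}
Under Assumptions~\ref{ass:det} and~\ref{ass:prob}, all open sets
$O\subset\B$ and closed sets $F\subset\B$ satisfy
\begin{align}
 \liminf_{\epsilon\downarrow0}\epsilon\log\nu_\epsilon(O)
    &\geq-\inf_OV,\label{eq:lower}\\
 \limsup_{\epsilon\downarrow0}\epsilon\log\nu_\epsilon(F)
    &\leq-\inf_F\widehat V.\label{eq:upper}
\end{align}
If Assumption~\ref{ass:approx} holds as well, then $V=\widehat V$, and
$(\nu_\epsilon)$ satisfies the LDP with speed $1/\epsilon$ and good rate
function $V$.
\end{theorem}

\begin{proof}
\emph{Upper bound.}
Proposition~\ref{prop:history} gives
\begin{equation}\label{eq:chain}
 \inf_F\widehat V\leq J(F)\leq\rho(F),
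\end{equation}
the first inequality being trivial when $J(F)=\infty$. This proves
\eqref{eq:upper}.

\emph{Lower bound.}
Let $y\in O$ with $V(y)<\infty$, and let $\gamma>0$. Choose $\delta>0$ with
$B(y,2\delta)\subset O$, and choose $T$ and $f$ with $z_f^{u_*}(T)=y$ and
$\En(f)\leq V(y)+\gamma$. By continuity there is an open ball $G$ about
$u_*$ such that $z_f^x(T)\in B(y,\delta)$ for all $x\in G$. The closed set
$\B\setminus G$ does not contain $u_*$, so
$\rho(\B\setminus G)\geq J(\B\setminus G)>0$ by
Proposition~\ref{prop:history}. Thus $\nu_\epsilon(G)\to1$. By invariance
and \eqref{eq:FWlow}, for small $\epsilon$,
\[
 \nu_\epsilon(O)
 \geq\nu_\epsilon(G)\inf_{x\in G}
      \mathbb P(\|u_\epsilon^x-z_f^x\|_T<\delta)
 \geq\tfrac12e^{-(V(y)+2\gamma)/\epsilon}.
\]
Since $y$ and $\gamma$ are arbitrary, \eqref{eq:lower} follows.

\emph{Identification and goodness.}
Apply \eqref{eq:chain} to $\{y\}$ and \eqref{eq:lower} to the balls
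$B(y,\delta)$. This gives
\[
 \widehat V(y)\leq J(y)\leq V(y),\qquad y\in\B.
\]
Assumption~\ref{ass:approx} gives $V\leq\widehat V$, so under it
$V=\widehat V=J$. The sublevels of $J$ are compact by
Lemma~\ref{lem:compact}.
\end{proof}

\begin{remark}[The omitted hypothesis]
In~\cite{BFZ}, the bound \eqref{eq:dropped} confines all long paths of
bounded action. Here only one path has to be confined, and the inequality
$J(x_n)\leq J(F)$ does this. The bound does not follow from the other
hypotheses. On $\B=\mathbb R$, consider
\[
 du=-b(u)\,dt+\sqrt\epsilon\,\sigma(u)\,dW,\qquad
 b(u)=\frac{u}{1+u^4},\qquad \sigma(u)=\min\{1,|u^2-1|\}.
\]
The coefficients are bounded and Lipschitz, so Assumption~\ref{ass:det}
(with $u_*=0$) and the bounds \eqref{eq:FWlow}--\eqref{eq:FWup} hold by the
classical theory. The interval $[-1,1]$ is invariant, so it carries
invariant measures, and these satisfy \eqref{eq:tail}. Starting from $2$,
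however, the control $f=2b(z)$ reverses the drift and drives $z$ to
infinity with total energy $2\int_2^\infty b(u)\,du<\infty$. Thus
\eqref{eq:dropped} fails.
\end{remark}

\end{document}
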